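# Rank loci of two complex structures by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a parallel section and $K$ a holomorphic section of a twistor space. Gindi proved that the rank loci of $J+K$, $J-K$ and $[J,K]$ are complex analytic, and he bounded their codimensions. We prove these results at full strength by row-reducing two holomorphic matrices. The proof uses no geometry of twistor spaces, Grassmannians or Schubert cells. A separate argument shows that analyticity and the bounds for the constant-rank strata hold without Gindi's curvature hypothesis. In bihermitian geometry they therefore hold without $dH=0$.

## 1. The theorem and its history

Let $(M,I)$ be a complex manifold of complex dimension $m$. Let $E\to M$ be a real vector bundle of rank $2n$ with a connection $\nabla$. Let $J,K$ be smooth endomorphisms of $E$ satisfying $J^2=K^2=-1$ and

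$$
\nabla J=0,\qquad \nabla_{Iv}K=K\,\nabla_vK\quad(v\in TM). \tag{1}
$$

The second equation says that $K$ is a holomorphic section of the twistor space of [G1]. Indeed, $dK(v)$ has horizontal part $v$ and vertical part $\nabla_vK$. By definition, the twistor almost complex structure acts on these parts by $I$ and by left multiplication by $K$.

In the **metric case**, $E$ also carries a parallel positive definite metric $g$ for which $J$ and $K$ are orthogonal. Define functions on $M$ by

$$
p=\tfrac12\dim_{\mathbb R}\ker(J+K),\qquad q=\tfrac12\dim_{\mathbb R}\ker(J-K),
$$

and put

$$
c(k)=k^2\ \text{ in general},\qquad c(k)=\tfrac12k(k-1)\ \text{ in the metric case}.
$$

"Codimension at most $c$" means that every irreducible component has complex codimension at most $c$. The empty set is allowed.

**Theorem 1 (Gindi).** *Suppose that the curvature of $\nabla$ has type $(1,1)$.*

**(a)** *The sets $\{\operatorname{rk}(J\pm K)\le 2r\}$ and $\{\operatorname{rk}[J,K]\le 2s\}$ are closed analytic subsets of $M$.*

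**(b)** *The sets $\{p=k\}$, $\{q=l\}$ and $\{p=k,\ q=l\}$ are locally closed analytic sets of codimension at most $c(k)$, $c(l)$ and $c(k)+c(l)$ respectively. In the metric case, the parities of $p$ and $q$ are locally constant.*

**(c)** *The set $\{p\ge k\}$ has codimension at most $k^2$. In the metric case, $\{p\ge k,\ p\equiv k \bmod 2\}$ is analytic of codimension at most $k(k-1)/2$. The same holds for $q$.*

Part (a) is Theorem 5.1 of [G1]. Part (b) contains Proposition 7.4 and Theorem 7.6, and part (c) is Proposition 7.1 and Theorem 7.5. The bihermitian Theorems 8.7, 8.13 and 8.14 are deduced in §3.

### Previous work

The only proof of the whole theorem that I know is Gindi's. For bihermitian manifolds, analyticity of the rank loci of the commutator follows from Hitchin's holomorphic Poisson structure [Hi]; see [AGG] for surfaces. Gindi also credits Gualtieri with a derivation of analyticity for $J\pm K$ in that setting [G1, Remark 8.4].

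The principle behind the metric bounds is classical: the intersection of two maximal isotropic subspaces behaves like the kernel of a skew matrix. It underlies Mumford's parity theorem [Mu] and Harris's codimension bound [Ha, Theorem 1.10] for theta characteristics. See [FP] for the general theory of such loci. I do not claim this principle, and I use none of these results.

### What is new

The first contribution is the proof in §2. Its starting point is shared with Gindi's: the matrices $A,B$ below represent, up to constants, two of the five maps in [G1, Proposition 5.3], and the kernel splitting in Step 2 is [G1, Lemma 5.8]. Both facts are proved here. The rest of his argument is replaced as follows.

| Purpose | In [G1] | Here |
|---|---|---|
| Analyticity for $[J,K]$ | A second connection, its integrability, and three more holomorphic maps | Minors of $\operatorname{diag}(A,B)$ |
| Codimension bounds | Integrability of twistor space [G2], embeddings in ordinary and isotropic Grassmannians, adapted Schubert charts, and pullback of the strata | One row reduction (Lemma 2) |
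| Parity | Spectral decomposition of $JK$, quaternionic structures and orientations | The same row reduction |

The row reduction also bypasses the customary route to the Mumford–Harris principle, since it requires neither an isotropic complement nor a chart on the isotropic Grassmannian.

The second contribution is Theorem 4, which removes the curvature hypothesis from (a) and (b). It is not needed for Theorem 1.

### Standard facts used

Apart from linear algebra and the basic notions of analytic sets, the proof of Theorem 1 uses two textbook facts. Gindi's proof relies on both as well.

- **Holomorphic frames** [KM]. A complex vector bundle with a $(0,1)$-connection of square zero has local frames annihilated by that connection.
- **Counting equations** [Ch, Chapter 1]. If all components of an analytic set have dimension at least $d$, then all components of a subset cut out by $N$ holomorphic equations have dimension at least $d-N$.

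## 2. Proof of Theorem 1

Write $\operatorname{null}A=\dim_{\mathbb C}\ker A$.

**Lemma 2.** *Let $A$ be a holomorphic $n\times n$ matrix function near a point $x$ of a complex manifold, and let $k=\operatorname{null}A(x)$. Near $x$ there is a holomorphic $k\times k$ matrix function $a$ with $\operatorname{null}a=\operatorname{null}A$ at every point.*

*Suppose also that $B$ is a holomorphic $n\times n$ matrix function such that $B^TA$ is skew and $\ker A\cap\ker B=0$. Then $a$ can be chosen skew.*

*Proof.* Some minor of $A$ of size $n-k$ is nonzero near $x$. Row and column operations therefore give invertible holomorphic matrices $G,F$ with $GAF=\operatorname{diag}(1_{n-k},a)$. This proves the first claim, and $a(x)=0$.

Replace $(A,B)$ by $(GAF,\,(G^T)^{-1}BF)$. This changes $B^TA$ to $F^TB^TAF$, so it preserves the hypotheses. In block form we now have

$$
A=\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad
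B=\begin{pmatrix}B_{11}&B_{12}\\B_{21}&b\end{pmatrix},\qquad
B^TA=\begin{pmatrix}B_{11}^T&B_{21}^Ta\\B_{12}^T&b^Ta\end{pmatrix}.
$$

Since $B^TA$ is skew, $b^Ta$ is skew and $B_{12}=-B_{21}^Ta$. In particular $B_{12}(x)=0$. If $b(x)\xi=0$, then $(0,\xi)$ lies in $\ker A(x)\cap\ker B(x)$, so $\xi=0$. Thus $b$ is invertible near $x$, and the skew matrix $b^Ta$ has the same kernel as $a$. ∎

### Step 1. Two holomorphic matrices

In $E\otimes\mathbb C$ consider the rank $n$ subbundles

$$
P=\ker(J-i),\qquad Q=\ker(J+i),\qquad L=\ker(K+i).
$$

Since $J$ is parallel, $\nabla$ preserves $P$ and $Q$. For a section $e$ of $L$, differentiate $(K+i)e=0$ along the $(0,1)$-vector $v+iIv$. As $\nabla_vK$ anticommutes with $K$, we obtain

$$
(K+i)\nabla_{v+iIv}\,e=-(\nabla_vK+i\nabla_{Iv}K)e=i\,(K\nabla_vK-\nabla_{Iv}K)e. \tag{2}
$$

By (1), this vanishes. Hence $\nabla^{0,1}$ preserves $L$.

The curvature hypothesis gives $(\nabla^{0,1})^2=0$. Choose local frames $(e_\nu)$ of $L$, $(u_\mu)$ of $Q$ and $(w_\mu)$ of $P$ annihilated by $\nabla^{0,1}$, and write

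$$
e_\nu=\sum_\mu A_{\mu\nu}u_\mu+\sum_\mu B_{\mu\nu}w_\mu. \tag{3}
$$

Applying $\nabla^{0,1}$ shows that $A$ and $B$ are holomorphic. The $e_\nu$ are independent, so $\ker A\cap\ker B=0$.

In the metric case, extend $g$ complex bilinearly. Then $P,Q,L$ are isotropic, and $g$ pairs $P$ with $Q$ perfectly. Take $(w_\mu)$ dual to $(u_\mu)$. This frame is annihilated by $\nabla^{0,1}$ because $g$ is parallel. The equations $g(e_\mu,e_\nu)=0$ become

$$
A^TB+B^TA=0.
$$

So in the metric case both $(A,B)$ and $(B,A)$ satisfy all the hypotheses of Lemma 2.

### Step 2. Proof of (a)

On $L$, the operator $J+K=J-i$ is $-2i$ times the projection to $Q$. Likewise $J-K=J+i$ is $2i$ times the projection to $P$.

The identity $(J\pm K)K=\pm J(J\pm K)$ shows that $\ker(J\pm K)$ is $K$-invariant. Its complexification is therefore the direct sum of its intersection with $L$ and the conjugate of that intersection. Hence

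$$
p=\operatorname{null}A,\qquad q=\operatorname{null}B. \tag{4}
$$

Put $T=JK$. Then $[J,K]=T-T^{-1}$, while $T\mp1=\pm J(J\pm K)$. Consequently

$$
\ker[J,K]=\ker(T^2-1)=\ker(J+K)\oplus\ker(J-K).
$$

By (4), the loci in (a) for $J+K$, $J-K$ and $[J,K]$ are locally

$$
\{\operatorname{rk}A\le r\},\qquad \{\operatorname{rk}B\le r\},\qquad \{\operatorname{rk}\operatorname{diag}(A,B)\le n+s\}. \tag{5}
$$

Each is the zero set of a family of holomorphic minors.

### Step 3. Proof of (b)

Let $p(x)=k$. Near $x$, Lemma 2 gives a holomorphic $k\times k$ matrix $a$, skew in the metric case, with $p=\operatorname{null}a$. Thus

$$
\{p=k\}=\{a=0\}\quad\text{near }x,
$$

and this is a system of $c(k)$ holomorphic equations. Exchanging $A$ and $B$ gives $c(l)$ equations for $\{q=l\}$. The two systems together define the intersection. Counting equations proves the three bounds.

A skew matrix has even rank, so in the metric case $p\equiv k \bmod 2$ near $x$. The same argument applies to $q$.

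### Step 4. Proof of (c)

The sets in (c) are analytic by (a) and the parity statement. Let $x$ lie in the set in question, and put $h=p(x)$. Let $V$ be the space of all $h\times h$ matrices for the first assertion, and of the skew ones for the second. In the latter case $h\equiv k \bmod 2$.

Lemma 2 gives a holomorphic map $a\colon U\to V$ on a neighbourhood of $x$, with $p=\operatorname{null}a$. In $U$ our set is $a^{-1}(\Sigma)$, where

$$
\Sigma=\{S\in V:\operatorname{null}S\ge k\}.
$$

Matrices of nullity exactly $k$ are dense in $\Sigma$. To see this, bring $S$ to the form $\operatorname{diag}(S_0,0)$ with $S_0$ invertible, by a congruence in the skew case. Then insert a small invertible block of size $\operatorname{null}S-k$. In the skew case this size is even, so the block can be taken skew.

Near a matrix of nullity $k$, Lemma 2 with $A(S)=S$ and $B=1$ defines $\Sigma$ by $c(k)$ equations. By density, every component of $\Sigma$ has dimension at least $\dim V-c(k)$.

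Finally, $a^{-1}(\Sigma)$ is isomorphic to the subset of $U\times\Sigma$ defined by the $\dim V$ equations $S=a(y)$. Its components therefore have dimension at least $m-c(k)$. The argument for $q$ is identical. This completes the proof of Theorem 1. ∎

## 3. Bihermitian manifolds

Let $(M,g)$ be a Riemannian manifold of real dimension $2m$ with Levi-Civita connection $\nabla^0$, and let $H$ be a real three-form. Put

$$
\nabla^\pm_X=\nabla^0_X\pm\tfrac12H_X,\qquad g(H_XY,Z)=H(X,Y,Z).
$$

Let $J_\pm$ be integrable orthogonal complex structures with $\nabla^\pm J_\pm=0$. When $dH=0$, this is a bihermitian (generalized Kähler) manifold in the sense of [G1]. Define $p$ and $q$ using $J_++J_-$ and $J_+-J_-$, and let $M_0=\{[J_+,J_-]=0\}$.

**Corollary 3.** *Suppose $dH=0$.*

**(i)** *The metric case of Theorem 1 holds for the pair $J_+,J_-$, with respect to either complex structure on $M$.*

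**(ii)** *If $m=3$ and $\dim_{\mathbb C}M_0\le1$, then $(p,q)$ never equals $(2,1)$ or $(1,2)$. If $M$ is also connected, then either $J_+=J_-$ on all of $M_0$, or $J_+=-J_-$ on all of $M_0$.*

*Proof.* (i) Take $E=TM$, $\nabla=\nabla^-$, $J=J_-$ and $I=K=J_+$. If $X,Y$ are vector fields of type $(0,1)$ for $J_+$, then so is

$$
\nabla^-_XY=\nabla^+_YX+[X,Y].
$$

By (2), the real endomorphism $K\nabla_vK-\nabla_{Iv}K$ vanishes on $L$, and hence also on $\overline L$. This proves (1), without using $dH=0$.

For the curvature condition we recall Bismut's identity [Bi] and its proof. The curvatures of $\nabla^\pm$ are

$$
R^\pm(X,Y)=R^0(X,Y)\pm\tfrac12\big((\nabla^0_XH)_Y-(\nabla^0_YH)_X\big)+\tfrac14[H_X,H_Y].
$$

Both $g(R^0(X,Y)Z,W)$ and

$$
g([H_X,H_Y]Z,W)=g(H_XZ,H_YW)-g(H_YZ,H_XW)
$$

are symmetric under exchange of the pairs $(X,Y)$ and $(Z,W)$. The remaining terms give

$$
g(R^+(Z,W)X,Y)-g(R^-(X,Y)Z,W)=\tfrac12\,dH(X,Y,Z,W)=0.
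$$

Since $R^+(Z,W)$ commutes with $J_+$, it follows that $R^-(J_+X,J_+Y)=R^-(X,Y)$. So Theorem 1 applies. For the other complex structure, exchange $J_+$ and $J_-$ and replace $H$ by $-H$.

(ii) By Step 2, $M_0=\{p+q=3\}$. By Theorem 1(b), a nonempty stratum with $(p,q)=(2,1)$ or $(1,2)$ has dimension at least $2$, which is impossible. So on $M_0$ only $(3,0)$ and $(0,3)$ occur. If $M$ is connected, the parity of $p$ is constant, so at most one of them occurs. ∎

## 4. Removing the curvature hypothesis

Gindi notes that his proof of the bihermitian bounds uses $dH=0$, unlike the bounds obtained from Hamiltonian flows [G1, Remark 8.12]. The bounds themselves do not need this condition.

**Theorem 4.** *Parts (a) and (b) of Theorem 1 hold for every connection satisfying (1). Consequently, in the setting of §3, these two parts and Corollary 3(ii) hold without assuming $dH=0$.*

Holomorphic frames need no longer exist, so we use two other standard results.

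- **The Hörmander–Bombieri theorem** ([Bo]; [Hö, §4.4]). Let $\varphi\not\equiv-\infty$ be plurisubharmonic on a ball. The points at which $e^{-\varphi}$ is not locally integrable form an analytic set.
- **Slicing** [Ch, Chapter 1]. Let $Z$ be analytic in an open subset of $\mathbb C^m$, and let $x\in Z$ satisfy $\dim_xZ<m-r$. Then $x$ is isolated in $Z\cap\Lambda$ for some complex affine $(r+1)$-plane $\Lambda$ through $x$.

**Lemma 5.** *Let $U\subset\mathbb C^m$ be open. Let $f\colon U\to\mathbb C^r$ be smooth with $\bar\partial f=\theta f$, where $\theta$ is a smooth matrix of $(0,1)$-forms. Then $Z=f^{-1}(0)$ is analytic of codimension at most $r$.*

Pali [Pa] proved analyticity under an additional finite resolution hypothesis. Gong and Rosay [GR] proved it for scalar $f$, with much weaker regularity assumptions. I have not found Lemma 5 in the literature. Its proof adapts the familiar Levi form computation for the logarithm of the norm of a holomorphic section.

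*Proof.* Work on a relatively compact ball in $U$ on which $f\not\equiv0$. The connection $D=d-\theta+\bar\theta^{\,T}$ is unitary, and $D^{0,1}f=0$. Let $\Theta$ be its curvature. Choose $C$ with $\|\Theta(\bar v,v)\|<C$ on the ball for all unit $(1,0)$-vectors $v$. For constant $v$,

$$
\partial_v|f|^2=\langle D_vf,f\rangle,\qquad
\partial_{\bar v}\partial_v|f|^2=|D_vf|^2+\langle\Theta(\bar v,v)f,f\rangle.
$$

For $\varepsilon>0$, the function $\psi_\varepsilon=\log(|f|^2+\varepsilon)$ therefore satisfies

$$
\partial_{\bar v}\partial_v\psi_\varepsilon
=\frac{|D_vf|^2}{|f|^2+\varepsilon}
-\frac{|\langle D_vf,f\rangle|^2}{(|f|^2+\varepsilon)^2}
+\frac{\langle\Theta(\bar v,v)f,f\rangle}{|f|^2+\varepsilon}.
$$

By the Cauchy–Schwarz inequality, for unit $v$ we get

$$
\partial_{\bar v}\partial_v\psi_\varepsilon>-C\ \text{ everywhere},\qquad
\partial_{\bar v}\partial_v\psi_\varepsilon<C\ \text{ wherever }D_vf=0. \tag{6}
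$$

*Analyticity.* By the first inequality, $\varphi=\log|f|^2+C|z|^2$ is a decreasing limit of plurisubharmonic functions, so it is plurisubharmonic. The function $e^{-m\varphi}$ is continuous off $Z$. Near $x\in Z$ we have $|f(z)|=O(|z-x|)$, so $e^{-m\varphi}$ dominates a positive multiple of the nonintegrable function $|z-x|^{-2m}$. The Hörmander–Bombieri theorem shows that $Z$ is analytic.

*Codimension.* Suppose $\dim_xZ<m-r$ at some $x\in Z$. Choose an $(r+1)$-plane $\Lambda$ through $x$ and a small closed ball in $\Lambda$, centred at $x$, that meets $Z$ only at $x$.

On the boundary of this ball, $\psi_\varepsilon-C|z|^2$ is bounded below uniformly in $\varepsilon$. At $x$ it tends to $-\infty$ as $\varepsilon\to0$. For small $\varepsilon$ it thus has a minimum at an interior point $y$.

The map $v\mapsto D_vf(y)\in\mathbb C^r$ is complex linear, so it vanishes on some unit $(1,0)$-vector $v$ tangent to $\Lambda$. By (6), $\partial_{\bar v}\partial_v(\psi_\varepsilon-C|z|^2)<0$ at $y$. This contradicts minimality. ∎

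*Proof of Theorem 4.* The operator $\nabla^{0,1}$ still preserves $P,Q,L$. Define $A,B$ by (3) using smooth frames, with $(w_\mu)$ dual to $(u_\mu)$ in the metric case. Applying $\nabla^{0,1}$ to (3) shows that each of $S=A$, $B$, $\operatorname{diag}(A,B)$ satisfies an equation

$$
\bar\partial S=\alpha S+S\beta, \tag{7}
$$

where $\alpha,\beta$ are smooth matrices of $(0,1)$-forms.

By the Leibniz rule, every exterior power of $S$ satisfies an equation of the same form. So Lemma 5 applies to the vector of minors of $S$ of any fixed size. The description (5) is pointwise algebra and remains valid. This proves (a).

The proof of Lemma 2 works verbatim for smooth matrices. Equations of the form (7) persist when $S$ is multiplied on either side by a smooth invertible matrix. They also pass from $\operatorname{diag}(1,a)$ to $a$, by taking the lower right block.

Hence the $k\times k$ matrix produced by Lemma 2, which is skew in the metric case, satisfies an equation of the form (7). The vector $f$ of its $c(k)$ independent entries then satisfies $\bar\partial f=\theta f$ for some smooth $\theta$. Apply Lemma 5 to this vector, to its analogue for $q$, and to the two together. This gives the three bounds in (b). The parity statement follows as in Step 3.

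In §3, the condition $dH=0$ was used only to verify the curvature hypothesis, and the proof of Corollary 3(ii) did not use part (c). This proves the last assertion. ∎

## References

[AGG] V. Apostolov, P. Gauduchon, G. Grantcharov, *Bihermitian structures on complex surfaces*, Proc. London Math. Soc. 79 (1999), 414–428.

[Bi] J.-M. Bismut, *A local index theorem for non Kähler manifolds*, Math. Ann. 284 (1989), 681–699.

[Bo] E. Bombieri, *Algebraic values of meromorphic maps*, Invent. Math. 10 (1970), 267–287; addendum, 11 (1970), 163–166.

[Ch] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.

[FP] W. Fulton, P. Pragacz, *Schubert Varieties and Degeneracy Loci*, Lecture Notes in Math. 1689, Springer, 1998.

[G1] S. Gindi, *Bihermitian geometry and the holomorphic sections of twistor space*, arXiv:1311.7416.

[G2] S. Gindi, *Integrable complex structures on twistor spaces*, arXiv:1212.4138.

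[GR] X. Gong, J.-P. Rosay, *Differential inequalities of continuous functions and removing singularities of Rado type for J-holomorphic maps*, arXiv:0708.1726.

[Ha] J. Harris, *Theta-characteristics on algebraic curves*, Trans. Amer. Math. Soc. 271 (1982), 611–638.

[Hi] N. Hitchin, *Instantons, Poisson structures and generalized Kähler geometry*, Comm. Math. Phys. 265 (2006), 131–164.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[KM] J.-L. Koszul, B. Malgrange, *Sur certaines structures fibrées complexes*, Arch. Math. 9 (1958), 102–109.

[Mu] D. Mumford, *Theta characteristics of an algebraic curve*, Ann. Sci. École Norm. Sup. (4) 4 (1971), 181–192.

[Pa] N. Pali, *Faisceaux $\bar\partial$-cohérents sur les variétés complexes*, Math. Ann. 336 (2006), 571–615.
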